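\documentclass[a4paper,USenglish]{lipics-v2018}

\usepackage{microtype}
\usepackage{mathtools}
\nolinenumbers
\hideLIPIcs
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\val}{\operatorname{val}}

\title{Which Boolean combinations of winning conditions preserve finite-memory determinacy?}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Which Boolean combinations preserve finite-memory determinacy?}
\authorrunning{Claude}
\Copyright{CC-BY}
\subjclass{Formal languages and automata theory}
\keywords{games on graphs, finite-memory determinacy, multiple objectives}

\begin{document}
\maketitle

\begin{abstract}
We ask which combinations of winning conditions preserve finite-memory (FM) determinacy on finite graphs. Le Roux, Pauly and Randour proved that regularly-predictable conditions with FM equilibria can be combined with regular safety and reachability conditions. We allow arbitrary $\omega$-regular conditions and determine exactly which combinations work, both under their hypotheses and for FM determined conditions with finitely many residuals. We also show that their hypotheses are necessary. For prefix-independent conditions, we replace their non-elementary memory bound by an essentially optimal one with a single exponential overhead; in general, a tower of exponentials is needed. Finally, a condition that tolerates every combination must be $\omega$-regular if it is a Boolean combination of $\mathbf{\Sigma}^0_2$ sets, but need not be if it is in $\mathbf{\Delta}^0_3$.
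\end{abstract}

\section{Introduction}

\smallskip\noindent\textbf{Games and controllers.} In reactive synthesis, a system and its environment are modeled as two players moving a token on a finite graph, and the specification becomes a \textit{winning condition}~\cite{GTW}. A winning strategy yields a finite-state controller when it uses \textit{finite memory} (FM). Specifications are usually assembled from several conditions, so one wants to know which ways of assembling them keep FM strategies sufficient.

\smallskip\noindent\textbf{Extending FM determinacy.} Le Roux, Pauly and Randour~\cite{LPR} gave a general sufficient condition. They start from \textit{base} conditions for which finite automata can tell the winner and play optimally after every history. They show that this property survives Boolean combination with regular safety and reachability conditions. Their theorem does not treat side conditions such as B\"uchi or parity, and some restriction on these is needed: the conjunction of a mean-payoff and a B\"uchi condition requires infinite memory. Their memory bound is non-elementary even for prefix-independent base conditions.

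\smallskip\noindent\textbf{Our contribution.} We call \textit{pattern} a Boolean combination of $\omega$-regular conditions and of variables standing for base conditions. We define two properties of the loops of an automaton for the pattern: being \textit{grounded}, and the stronger one of being \textit{flat}. All patterns of~\cite{LPR} are flat. Our main result, Theorem~\ref{thm:main}, is a complete classification.
\begin{itemize}
\item For base conditions with finitely many residuals, in particular prefix-independent ones, FM determinacy is preserved exactly by the grounded patterns. Plain FM determinacy is the only assumption on the base games.
\item Under the hypotheses of~\cite{LPR}, it is preserved exactly by the flat patterns.
\end{itemize}
We then show that the hypotheses of~\cite{LPR} follow from FM determinacy of a single combination with two regular languages (Theorem~\ref{thm:converse}).

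As for memory, let prefix-independent base conditions need $f(n)$ states on arenas with $n$ vertices. Their combinations with $l$ regular languages, given by automata with $m$ states, need at most $m^l f(nm^l)$ states (Corollary~\ref{cor:memory}). This is essentially optimal (Proposition~\ref{prop:tight}). Without prefix-independence, no elementary bound exists (Proposition~\ref{prop:tower}).

\smallskip\noindent\textbf{Discussion.} The classification fixes the pattern and lets the base condition vary. One may instead fix the base condition and ask that it tolerate every pattern. It is natural to guess that only $\omega$-regular conditions do. Theorem~\ref{thm:robust} proves this for Boolean combinations of $\mathbf{\Sigma}^0_2$ sets and refutes it in the next Borel class, $\mathbf{\Delta}^0_3$. We do not characterize such conditions in general.

\smallskip\noindent\textbf{Related work.} Our positive results use three known techniques: the decomposition into regions of~\cite{LPR}, Zielonka's recursion for parity games~\cite{Zielonka}, and the simulation of several plays by one automaton reading colors, due to Le Roux~\cite{LeRoux} and Kozachinskiy~\cite{Koz}. Kopczy\'nski~\cite{Kop} already applied such a recursion to an unknown condition, to show that prefix-independent half-positional conditions are closed under union with a B\"uchi condition.

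Later general criteria concern different settings. Bouyer et al.~\cite{BLORV} treat memory that is independent of the arena. Bouyer, Le Roux and Thomasset~\cite{BLT} treat $\mathbf{\Delta}^0_2$ conditions with well partially ordered residuals; this covers energy but not B\"uchi or mean-payoff. Casares and Ohlmann~\cite{CO} bound the memory of unions of conditions that have bounded memory on infinite arenas. On infinite arenas, determinacy with finite chromatic memory characterizes $\omega$-regularity~\cite{BRV}, which contrasts with Theorem~\ref{thm:robust}. Combinations of Borel and Muller conditions also appear in~\cite{BCMP}, on infinite arenas whose positions record the word played so far.

\smallskip\noindent\textbf{Outline.} Sect.~\ref{sec:prelim} gives definitions and an example. Sect.~\ref{sec:main} states the main theorem and proves its positive half, and Sect.~\ref{sec:app} applies it. Sect.~\ref{sec:req} proves the negative half, the necessity of the hypotheses and the lower bounds. Sect.~\ref{sec:fixed} deals with a fixed base condition.

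\section{Preliminaries and example}
\label{sec:prelim}

\subsection{Definitions}

Let $C$ be a set of \emph{colors}. An \emph{arena} $O=\langle V_1,V_2,E,\Gamma\rangle$ is a finite directed graph on $V=V_1\uplus V_2$ without dead ends, with a coloring $\Gamma\colon V\to C$. Player~$i$ moves at the vertices of $V_i$. A \emph{game} is a pair $(O,W)$ with $W\subseteq C^\omega$. A \emph{configuration} is any pair $(w,v)\in C^*\times V$; the history $w$ need not be realizable in $O$. From $(w,v)$ the players build an infinite path $\pi$ starting at $v$. Player~1 wins if $w\Gamma(\pi)\in W$, and Player~2 wins otherwise.

Automata are finite, deterministic and complete, with all states reachable. We write $\A(w)$ for the state of $\A$ after reading $w$, and $|\A|$ for the number of states. A strategy may depend on the whole past. It is \emph{FM}, of \emph{size} $|\mathcal M|$, if its move at each configuration $(w,v)$ is a function of $(\mathcal M(w),v)$ for an automaton $\mathcal M$ over $C$.

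A game is \emph{(FM) determined} if from each configuration some player has an (FM) winning strategy. For the class of all arenas, empty histories suffice in this definition, since a history can be spelled by an initial path. A strategy is \emph{subgame-perfect} if it wins from every configuration that its owner can win. The next two notions are from~\cite{LPR}. A game has an \emph{FM hSPE} (hypothetical subgame-perfect equilibrium) if it is determined and both players have subgame-perfect FM strategies. It is \emph{regularly-predictable} if, for each $v$, an automaton accepts the words $w$ such that Player~1 wins from $(w,v)$.

\begin{definition}
A \emph{solver} for Player~$i$ in a determined game is an automaton $\mathcal M$ such that $(\mathcal M(w),v)$ determines both the winner of $(w,v)$ and the move of some subgame-perfect strategy of Player~$i$.
\end{definition}

So a game is regularly-predictable and has an FM hSPE iff it is determined and both players have solvers.

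The \emph{product} $O\times\A$ has vertices $(v,q)$, with the owner and color of $v$. It has an edge from $(v,q)$ to $(v',q')$ when $(v,v')\in E$ and $\A$ moves from $q$ to $q'$ on $\Gamma(v)$. A \emph{subarena} is a set $S$ of vertices each having a successor in $S$; it induces the \emph{restriction} $O|_S$. A class of arenas is \emph{closed} if it is closed under products and restrictions. The \emph{attractor} of Player~$i$ to a set consists of the vertices from which he can force a visit to it. He can do so without memory, and the complement is a subarena that he cannot leave.

The \emph{residuals} of $W$ are the sets $w^{-1}W=\{x\mid wx\in W\}$. We say that $W$ has \emph{finite index} if there are finitely many, and is \emph{prefix-independent} if they all equal $W$. We write $\langle W\rangle=\{\emptyset,W,C^\omega\setminus W,C^\omega\}$. A condition over $C$ is also regarded as a condition over $C\times D$ that ignores the second component.

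\subsection{State of the art}

We use two classical facts. First, parity games are determined via memoryless subgame-perfect strategies, and $\omega$-regular conditions are recognized by deterministic parity automata. Hence $\omega$-regular games are determined and have solvers for both players~\cite{BL,GTW,Zielonka}. Second, every vertex of a mean-payoff game has a value. Player~1 has a memoryless strategy that, from each vertex, keeps the $\liminf$ of the average weight at least its value, and Player~2 has one that keeps the $\limsup$ at most its value~\cite{EM}.

Let $\cW$ be a class of conditions closed under Boolean combination. The class $R_l(\cW)$ consists of the Boolean combinations of members of $\cW$ with $l$ conditions of the form ``no prefix belongs to $L$'', with $L$ regular. The main theorem of~\cite{LPR} says that if $\cO$ is closed and the games in $\cO\times\cW$ are regularly-predictable and have FM hSPE, then so are and do the games in $\cO\times R_l(\cW)$. For prefix-independent conditions and automata with $m$ states, the memory bound given there is the recurrence $f(l,n)\le m^n f(l-1,n)f(l-1,nm^n)$.

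\subsection{A motivating example}
\label{sec:example}

A server is subject to faults. If the faults eventually stop, its mean payoff must be non-negative. If they recur forever, it must meet an $\omega$-regular fallback specification instead, such as answering every urgent request. Which case applies cannot be expressed through safety and reachability conditions. We will see that finite memory suffices for every fallback. If the two cases are exchanged, so that the mean payoff is required when faults recur, infinite memory may be needed.

\section{Main theorem}
\label{sec:main}

\subsection{Patterns}

\begin{definition}[Pattern]
A \emph{pattern} $\Phi$ over a finite alphabet $D$ consists of a propositional formula with $k+l$ variables and of $\omega$-regular languages $L_1,\dots,L_l\subseteq D^\omega$. For $y\in D^\omega$, giving the last $l$ variables the truth values of $y\in L_1,\dots,y\in L_l$ leaves a function $\Phi_y\colon\{0,1\}^k\to\{0,1\}$. Given a \emph{tagging} $\tau\colon C\to D$, let
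\[\Phi[W_1,\dots,W_k]=\{x\in C^\omega\mid \Phi_{\tau(x)}(x\in W_1,\dots,x\in W_k)=1\}.\]
We write $\Phi(\cW)$ for the class of these conditions, with $\tau$ arbitrary and $W_1,\dots,W_k\in\cW$.
\end{definition}

Fix an automaton $\mathcal D$ over $D$ such that $\Phi_y$ depends only on the set $I$ of states visited infinitely often on $y$. A product of Muller automata will do. The sets $I$ that arise are the \emph{loops}, and we write $\Phi_I$ for the function of $I$. A loop is \emph{sensitive} if its function is not constant.

\begin{definition}
The pattern $\Phi$ is \emph{grounded} if $\Phi_J=\Phi_I$ for all loops $J\subseteq I$ such that $I$ is sensitive. It is \emph{flat} if $\Phi_J=\Phi_I$ for all loops $J\subseteq I$ such that $I$ or $J$ is sensitive.
\end{definition}

Both properties can be checked on $\mathcal D$, and Theorem~\ref{thm:main} implies that they do not depend on its choice. The patterns defining $R_l(\cW)$ are flat, because an automaton can record which languages already contain a prefix, and this record is constant on loops. The pattern ``$W$ and co-B\"uchi'' is grounded but not flat. The pattern ``$W$ and B\"uchi'' is not grounded.

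\subsection{Selectors}

We first put these patterns in a form suited to induction.

\begin{definition}[Selector]
A \emph{selector} is an automaton $\A$ over $C$ whose transitions carry \emph{priorities} from a finite subset of $\mathbb N$, and whose states carry winning conditions, called \emph{labels}. Transitions of priority $0$ must preserve the label. Let $d$ be the largest priority seen infinitely often on $x$. Then $x$ belongs to $[\A]$ if $d$ is positive and even, or if $d=0$ and $x$ belongs to the eventual label of its run. The selector is \emph{acyclic} if no transition of positive priority lies on a cycle.
\end{definition}

\begin{lemma}\label{lem:selector}
Let $\cW$ be closed under Boolean combination. If $\Phi$ is grounded, each member of $\Phi(\cW)$ is defined by a selector with labels in $\cW$. If $\Phi$ is flat, each member is defined by an acyclic selector whose labels are in $\cW$ or $\omega$-regular.
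\end{lemma}

\begin{proof}
Consider $\Phi[W_1,\dots,W_k]$. For a loop $I$, let $W_I\in\cW$ be the combination of $W_1,\dots,W_k$ given by $\Phi_I$. Let $T$ be the $\omega$-regular set of words $x$ for which $\Phi_{\tau(x)}$ is constantly $1$. Let $\mathcal B$ be a parity automaton for $T$ with positive priorities.

Suppose that $\Phi$ is grounded, with sensitive loops $I_0,\dots,I_{t-1}$. If there are none, $\mathcal B$ is a suitable selector. Otherwise, run $\mathcal D$ and $\mathcal B$ together with a pointer $j\in\mathbb Z/t\mathbb Z$, which advances whenever the state of $\mathcal D$ is outside $I_j$. The label is $W_{I_j}$. A transition that advances the pointer carries the largest priority of $\mathcal B$ since the previous advance. The others carry $0$.

Let $I$ be the loop of $\tau(x)$. If the pointer stops at $j$, then $I\subseteq I_j$, so $\Phi_I=\Phi_{I_j}$ and the label gives the right answer. If it never stops, then $I$ is none of the $I_j$, so $\Phi_I$ is constant and $\mathcal B$ gives the right answer.

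Suppose that $\Phi$ is flat. Use $\mathcal D$, with priority $1$ between strongly connected components and $0$ inside them. A component $K$ containing a sensitive loop is itself a loop, and by flatness all its loops have the function $\Phi_K$. Label it by $W_K$. Label the other components by $T$.
\end{proof}

\subsection{From winning strategies to solvers}

The next lemma merges finitely many strategies into a subgame-perfect one. Its proof adapts the construction of~\cite{Koz,LeRoux}.

\begin{lemma}\label{lem:uniform}
Consider a determined game and an automaton $\cP$ such that $(\cP(w),v)$ determines the winner of $(w,v)$. For each pair $(p,v)$ won by Player~$i$, let $\sigma_{p,v}$ be an FM strategy which, started at $v$ in its initial memory state, wins from every $(w,v)$ with $\cP(w)=p$. Then Player~$i$ has a solver.

In particular, he has a solver in any determined game whose condition has finite index and in which he has an FM winning strategy from each configuration that he wins.
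\end{lemma}

\begin{proof}
A \emph{token} consists of one of the given strategies, a memory state of it, and a vertex $u$. Its \emph{children} are obtained by updating the memory with $\Gamma(u)$ and moving to a successor of $u$: the prescribed one if $u\in V_i$, and any one otherwise. The \emph{fresh} tokens for $p$ are the strategies $\sigma_{p,v}$ in their initial states, placed on $v$.

The solver stores the state of $\cP$ and a list of tokens on distinct vertices, initially the fresh ones. On reading a color $c$, it replaces each token on a vertex of color $c$ by its children and deletes the other tokens. It then appends the fresh tokens for the new state of $\cP$, and keeps only the first token on each vertex. At $v$, Player~$i$ follows the token on $v$, if there is one.

The \emph{date} of a token is the length of the history when its ancestor was fresh. The list is always sorted by date. Consider a play consistent with this strategy from a configuration won by Player~$i$, and let $x$ be its color sequence, history included. The first vertex carries a token. Each next vertex receives a child of the current token, so it carries a token of no later date. Hence the date of the current token stabilizes at some $t$.

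Write $x=ux'$ with $|u|=t$. Every prefix of $x'$ is read along a line of descendants of a fresh token for $\cP(u)$. By K\H{o}nig's lemma, so is $x'$ itself. Thus $x'$ is an outcome of some $\sigma_{\cP(u),v}$, and Player~$i$ wins $ux'$.

For the last claim, let $\cP$ be the automaton of residuals. Obtain $\sigma_{p,v}$ from an FM strategy winning from some $(w,v)$ with $\cP(w)=p$, by starting it in the state reached on $w$.
\end{proof}

\subsection{The combinations that preserve FM determinacy}

In the statement, the set of colors is arbitrary, $\cO$ ranges over closed classes of arenas, and $\cW$ over classes of conditions closed under Boolean combination.

\begin{theorem}\label{thm:main}
Let $\Phi$ be a pattern.
\begin{enumerate}
\item $\Phi$ is grounded iff the following holds: whenever the members of $\cW$ have finite index and the games in $\cO\times\cW$ are FM determined, the games in $\cO\times\Phi(\cW)$ are regularly-predictable and have FM hSPE.
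\item $\Phi$ is flat iff the following holds: whenever the games in $\cO\times\cW$ are regularly-predictable and have FM hSPE, the games in $\cO\times\Phi(\cW)$ have these two properties as well.
\end{enumerate}
In both items, if $\Phi$ fails the criterion, then even FM determinacy can be lost.
\end{theorem}

\begin{proof}[Proof sketch]
With finite index, a single product arena records all that matters about the history. We run Zielonka's recursion on it. The base conditions are consulted only at the bottom of the recursion, in subarenas where all priorities are $0$.

In general, an automaton that predicts the winner in one subarena must be added to the product before the next subarena is treated. This process terminates for acyclic selectors. The counterexamples for the remaining patterns are in Sect.~\ref{sec:req}.
\end{proof}

The positive half follows from Lemma~\ref{lem:selector} and the next two propositions. They concern one player at a time and require no Boolean closure. Given $\cO$ and a selector, the \emph{base games} are the games $(O,W)$ with $O\in\cO$ and $W$ a label.

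\begin{proposition}\label{prop:grounded}
Let $\cO$ be closed and let $\A$ be a selector. Let $\mathcal R$ be an automaton such that $\mathcal R(w)$ determines $w^{-1}W$ for every label $W$. Assume that the base games are determined, and that in them Player~$i$ has an FM winning strategy from each configuration that he wins. Then, for $O\in\cO$, the game $(O,[\A])$ is determined and Player~$i$ has a solver.

Assume further that $\cO$ is closed under deletion of edges, and that he has subgame-perfect strategies of size at most $f(n)$ in base games with at most $n$ vertices. If $O$ has $n$ vertices, he has one of size at most $Nf(nN)$ in $(O,[\A])$, where $N=|\A||\mathcal R|$.
\end{proposition}

\begin{proof}
Let $\cP$ be the reachable part of $\A\times\mathcal R$ and let $G=O\times\cP$. For each state $p$, fix a word $w_p$ leading to $p$. A path $\pi$ from $(v,p)$ is declared won by Player~1 if $w_p\Gamma(\pi)\in[\A]$. Since $\cP$ determines the residuals of $[\A]$, the winner does not depend on the choice of $w_p$, and it is unchanged when a prefix of $\pi$ is deleted. Give $(v,p)$ the label of $p$ and the priority of the transition from $p$ on $\Gamma(v)$.

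A \emph{leaf} for Player~$j$ is a subarena $T$ whose vertices have priority $0$ and a common label, such that Player~$j$ wins from every vertex in $G|_T$. Let $S$ be a subarena and $U\subseteq S$. A \emph{plan} for Player~$j$ on $U$ consists of disjoint leaves inside $U$ and a move for each of his other vertices in $U$, with the following property. Take any path of $G|_S$ from $U$ on which he uses these moves and never leaves a leaf himself. Then the path stays in $U$, and either it eventually stays in one leaf, or its largest recurring priority is positive and favors Player~$j$.

We claim that every subarena $S$ splits into sets $U_1,U_2$ carrying plans for the respective players. We use induction on $|S|$, the empty case being trivial.

It suffices to find a plan for some Player~$j$ on some nonempty $U\subseteq S$. Indeed, extend it by attractor moves to his attractor $X$ of $U$ in $G|_S$, and split $S\setminus X$ by induction into $U'_j$ and $U'_{3-j}$. The plan on $U'_{3-j}$ remains valid in $S$, since Player~$j$ cannot leave $S\setminus X$. The plans on $X$ and $U'_j$ together form a plan, since a path that enters $X$ stays there.

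To find $U$, let $d$ be the largest priority in $S$.
\begin{itemize}
\item If $d=0$, take a bottom strongly connected component $B$ of $G|_S$. It has a single label, so the game on $G|_B$ is determined. Some player has a nonempty winning region there. His opponent cannot leave it, and his winning strategies stay in it. This region is a leaf and forms a plan by itself.
\item If $d>0$, let $j$ be the player favored by $d$, and $X$ his attractor to priority $d$ in $G|_S$. Split $S\setminus X$ by induction. If the opponent's part is nonempty, its plan is valid in $S$. Otherwise, extend the plan of Player~$j$ by attractor moves on $X$, moving anywhere in $S$ at priority $d$. This is a plan on $S$: a path following it either sees $d$ infinitely often or has a suffix in $S\setminus X$.
\end{itemize}
This proves the claim. Apply it to all of $G$. Player~$j$ wins from $U_j$ by following his plan and starting a winning strategy for $G|_T$ whenever a leaf $T$ is entered. So $(O,[\A])$ is determined, and $(\cP(w),v)$ determines the winner.

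For each leaf $T$ of Player~$i$, with label $W$, Lemma~\ref{lem:uniform} gives a subgame-perfect FM strategy $\sigma_T$ in $(G|_T,W)$. Run $\cP$ and all the $\sigma_T$ on the history. Follow $\sigma_T$ in $T$, and the plan outside the leaves. If a play from $U_i$ eventually stays in $T$, then from some point on it follows $\sigma_T$ from a winning configuration, so it is won. The other plays from $U_i$ are won by their priorities. This gives a solver.

For the bound, fix a label $W$ carried by $N_W$ states of $\cP$. Take the union of the leaves of Player~$i$ with label $W$, and delete the edges between distinct leaves. This arena has at most $nN$ vertices, so one subgame-perfect strategy $\sigma_W$ of size at most $f(nN)$ serves all these leaves. Run only $\cP$ and the strategy for the current label. When the label changes on entering a state $p$, start the new strategy in the state that it reaches on $w_p$. It then behaves as it would after a history with the same residuals as the true one, so the previous argument applies. The size is at most $\sum_W N_Wf(nN)\le Nf(nN)$.
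\end{proof}

In an acyclic selector, the \emph{height} of a state is the largest number of positive priorities on a path from it. A \emph{phase} is the set of all states with a given height and label. Every transition stays in its phase or lowers the height.

\begin{proposition}\label{prop:flat}
Let $\cO$ be closed and let $\A$ be an acyclic selector. If the base games are determined and Player~$i$ has solvers in them, the same holds for $(O,[\A])$ for all $O\in\cO$.

Let $\A$ have maximal height $h$ and at most $\kappa$ phases of each height. Let base games with at most $n$ vertices have solvers of size at most $p(n)$. If $O$ has $n$ vertices, there is a solver of size at most $s_{h+1}$, where $s_0=|\A|$ and $s_{t+1}=s_t\,p(ns_t)^\kappa$.
\end{proposition}

\begin{proof}
We build automata $\cP_t$ of size at most $s_t$, each having $\A$ as a component. From every configuration $(w,v)$ such that $\A(w)$ has height below $t$, some player will win, and $(\cP_t(w),v)$ will determine the winner and the move of a strategy of Player~$i$ that wins wherever possible. Start with $\cP_0=\A$.

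Given $\cP_t$, let $G=O\times\cP_t$. Let $K$ be a phase of height $t$ with label $W$, and let $G_K$ be the set of vertices of $G$ over $K$. Every edge leaving $G_K$ ends at a vertex whose winner is known. Let $X_j$ be the set of vertices of $G_K$ from which Player~$j$ can force the play to leave $G_K$ at a vertex that he wins. He wins from $X_j$, using memoryless moves until the exit.

Let $S=G_K\setminus(X_1\cup X_2)$. A vertex of Player~$j$ in $S$ has no edge to $X_j$ or to an exit that he wins. Nor do all its edges go to $X_{3-j}$ or to exits that he loses. So $S$ is a subarena, and a player who leaves $S$ loses. Plays that stay in $S$ are decided by $W$. Hence, for $(v,\cP_t(w))\in S$, the winner of $(w,v)$ is the winner of $(w,(v,\cP_t(w)))$ in the base game $(G|_S,W)$. He wins by following a winning strategy of that game until his opponent leaves $S$.

Let $\cP_{t+1}$ be the product of $\cP_t$ with solvers for these base games, one for each phase of height $t$. Then $\cP_{h+1}$ is the required solver.
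\end{proof}

\smallskip\noindent\textbf{Prefix-independence.} The recurrence of~\cite{LPR} can now be replaced by a closed bound.

\begin{corollary}\label{cor:memory}
Let $\cO$ be closed, and let $\cW$ be a class of prefix-independent conditions closed under Boolean combination. Assume that the games in $\cO\times\cW$ are determined, and that Player~$i$ has subgame-perfect strategies of size at most $f(n)$ in those with at most $n$ vertices. Consider an $n$-vertex game in $\cO\times R_l(\cW)$ whose regular languages have automata with $m$ states. Then he has a subgame-perfect strategy of size at most $m^lf(nm^l)$.
\end{corollary}

\begin{proof}
Make the accepting states of the $l$ automata absorbing, and take the product $\A$. Give priority $1$ to the transitions on which a new component accepts, and $0$ to the others. With the evident labels, $\A$ is an acyclic selector for the condition, and $|\A|\le m^l$.

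By prefix-independence, $(\A(w),v)$ determines the winner. So in the proof of Proposition~\ref{prop:flat} we can use $G=O\times\A$ at every height. It is enough to run $\A$ and the strategy for the current phase, started when the phase is entered. This takes at most $\sum_K|K|f(n|\A|)=|\A|f(n|\A|)$ states, and we may assume that $f$ is non-decreasing.
\end{proof}

\smallskip\noindent\textbf{Back to the example.} In Sect.~\ref{sec:example}, let $\mathcal D$ record whether the last step was a fault. Loops containing a fault are not sensitive, and on all other loops the function is the identity. The pattern is thus grounded. By Proposition~\ref{prop:grounded} with $f=1$, both players have subgame-perfect strategies whose size depends only on the fallback specification.

\section{Applications}
\label{sec:app}

\smallskip\noindent\textbf{B\"uchi and parity conditions.} Let $W$ have finite index and be FM determined on all arenas. Then so is its union with a B\"uchi condition, and its intersection with a co-B\"uchi condition. So is any parity condition in which the verdict of the least significant priority is replaced by $W$. The memory needed for $W$ may grow with the arena.

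\smallskip\noindent\textbf{Memoryless base conditions.} Every Boolean combination of one mean-payoff condition with $l$ regular languages needs at most $m^l$ memory states, whatever the arena.

\smallskip\noindent\textbf{Conditions without Boolean closure.} The labels in Proposition~\ref{prop:grounded} need not be compatible with each other. A selector may choose between mean-payoff conditions on different dimensions and parity conditions. Finite memory still suffices, although conjunctions of mean-payoff conditions require infinite memory~\cite{VCDHRR}.

\section{Discussion of the requirements}
\label{sec:req}

\smallskip\noindent\textbf{Patterns.} We first show that the hypotheses of~\cite{LPR} do not allow a conjunction with a co-B\"uchi condition. For a finite word $u$, let $\gap(u)$ be the number of consecutive letters $a$ at its end. For an infinite word $x$, let $\gap(x)$ be the $\limsup$ of $\gap$ over its prefixes.

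Let $C=\{a,b,\#\}$. The \emph{target} of a word with finitely many $\#$ is $\gap(u)$, where $u$ is the part before the last $\#$. It is $0$ if there is no $\#$.

\begin{proposition}\label{prop:cobuchi}
Let $W$ consist of the words with infinitely many $\#$, and of the other words $x$ such that $\gap(x)\ge t-1$, where $t$ is the target of $x$. All games with condition $W$ are regularly-predictable and have FM hSPE. Some game with the condition ``$W$ and finitely many $\#$'' is not FM determined.
\end{proposition}

\begin{proof}
Fix an arena with $n$ vertices. We find $\omega$-regular conditions $W^-\subseteq W\subseteq W^+$ with the same winning configurations. A solver of Player~1 for $W^-$ and one of Player~2 for $W^+$ are then solvers for $W$.

Let $c_0=0$, $c_{j+1}=n(c_j+1)+2$ and $M=c_{n+1}$. Define $W^+$ like $W$, with $\min(t,M)$ in place of $t$. If $v$ has color $\#$, the winner of $(w,v)$ for $W^+$ depends only on $\gap(w)$, and the gaps won by Player~1 form an initial segment $A_v$ of $\mathbb N$. There are at most $n$ such segments. So some pair $(c,d)=(c_j,c_{j+1})$ with $j\le n$ satisfies $c\in A_v\Rightarrow d\in A_v$ for all these $v$. Define $W^-$ like $W$, except that a word with target at least $d$ must end in $a^\omega$.

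Let $H$ be the product of the arena with a counter for $\min(\gap,c)$. A play of $H$ stops at its first vertex $(v,g)$ of color $\#$, and Player~1 then wins if $g\in A_v$. In the game $H_t$ he wins an infinite play $x$ if $\gap(x)\ge t-1$. In the game $H_\infty$ he wins it if it ends in $a^\omega$.

Where Player~2 wins $H_\infty$, he does so with a memoryless strategy, under which no cycle colored only by $a$ is reachable. Infinite plays then have gap at most $n(c+1)<d-1$, so he also wins $H_d$. Consequently, if Player~1 wins $W^+$ from a configuration with target $t$, then from the corresponding vertex of $H$ he wins $H_t$ if $t<d$, and $H_\infty$ if $t\ge d$.

Let him play accordingly. If no further $\#$ occurs, the play is in $W^-$. Otherwise he reaches a vertex $v$ of color $\#$ with a gap $g$ such that $\min(g,c)\in A_v$. If $g<c$, this configuration is winning for $W^+$; after a step of a winning strategy, he starts again. If $g\ge c$, then $d\in A_v$, and he continues as if $g$ were $d$. He then wins $H_\infty$ from the next vertex, which is enough for every target. Repeating this, he wins $W^-$, since plays with infinitely many $\#$ are in $W^-$. This proves the first claim.

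For the second claim, use the following arena, starting at $\iota$.
\[
\begin{array}{l|ccccc}
\text{vertex}&\iota&\alpha&\beta&\gamma&\delta\\\hline
\text{color}&a&a&a&b&\#\\
\text{owner}&2&1&2&1&1\\
\text{successors}&\iota,\delta&\beta,\gamma&\alpha,\delta&\beta,\gamma&\beta,\gamma
\end{array}
\]
Player~1 wins if the play stays at $\iota$. Otherwise, when the target is $t$, he moves to $\gamma$ whenever the gap reaches $2\lfloor t/2\rfloor\ge t-1$. Player~2 can produce $\#$ only at a smaller gap, which lowers the target. So $\#$ occurs finitely often and Player~1 wins.

Now fix a strategy of size $m$. Player~2 makes the first target at least $2m+3$. From then on, he moves from $\beta$ to $\delta$ exactly when the gap is at least $2m+3$. If this happens infinitely often, he wins. Otherwise, no later run of letters $a$ visits $\alpha$ twice with the same memory state, since such a run would continue until Player~2 ends it. So later gaps are at most $2m$, while the target is at least $2m+3$, and Player~2 wins again.
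\end{proof}

\begin{proof}[Proof of the negative half of Theorem~\ref{thm:main}]
Let $J\subseteq I$ be loops. Choose a state $q\in J$, a word leading to $q$, and nonempty words $y_J,y_I$ that lead from $q$ to $q$ and visit exactly $J$ and $I$. Let $O$ be an arena over $C$ with a distinguished color, the \emph{mark}. Consider a finite transducer that reads the colors and writes one letter of $D$ per step. It first writes the word leading to $q$. It then repeatedly writes $y_I$ if a mark was read while it wrote the previous word, and $y_J$ otherwise. Its product with $O$ is an arena over $C\times D$. The loop of a play is $I$ if there are infinitely many marks, and $J$ otherwise. FM strategies in the product translate back to $O$.

Note also that for any $W$ and any $\mu,\nu\in\{0,1\}^k$, there are $W_1,\dots,W_k\in\langle W\rangle$ whose vector of truth values is $\mu$ on $W$ and $\nu$ outside $W$. We use these as base conditions. We may negate $\Phi$ by exchanging the players.

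Suppose that $\Phi$ is not grounded, so we can take $I$ sensitive and $\Phi_J\ne\Phi_I$. After a possible negation, there are $\mu,\nu$ with $\Phi_I(\mu)=1$ and $\Phi_J(\mu)=\Phi_I(\nu)=0$. Let $C=\{0,-1\}$, with mark $-1$, and let $W$ say that the $\liminf$ of the averages is $0$. The class $\langle W\rangle$ satisfies the hypotheses of both items on all arenas. Let Player~1 choose every color. A play with finitely many marks is in $W$, so he loses it. He wins a play with infinitely many marks iff they have density $0$. So he can win, but not with an ultimately periodic play, hence not with finite memory.

Suppose that $\Phi$ is grounded but not flat, so we can take $J$ sensitive and $\Phi_I$ constant, say $0$. Choose $\mu,\nu$ with $\Phi_J(\mu)=1$ and $\Phi_J(\nu)=0$. The resulting condition on $O$ is ``$W$ and finitely many marks''. Proposition~\ref{prop:cobuchi} completes the proof.
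\end{proof}

\smallskip\noindent\textbf{FM determinacy vs.\ FM hSPE.} With finite index, FM determinacy implies the existence of FM hSPE. In the second item of Theorem~\ref{thm:main}, it cannot replace that hypothesis, even for the class of all arenas.

\begin{example}
Let $Y_n\subseteq\{a,b\}^\omega$ consist of the words with infinitely many factors $a^nb$, and let $W=\bigcup_n a^nbY_n$. In a given arena, the winning regions of Player~1 for the $Y_n$ decrease, so they are constant from some $n_0$ on. Let $W^+=\bigcup_n a^nbY_{\min(n,n_0)}$, which is $\omega$-regular and contains $W$. Where Player~1 wins $W^+$, he forces the first $b$ within a bounded number of steps, by K\H{o}nig's lemma. He can then switch to one of finitely many FM strategies for the $Y_n$, and so win $W$. Thus all games with condition $W$ are FM determined and regularly-predictable.

Now take the condition $W\cup\{a^\omega\}$. Let Player~2 produce letters $a$ for as long as he likes, then one $b$, after which Player~1 chooses all letters. Player~1 wins. But under a strategy of size $m$, his finite runs of letters $a$ have length at most $m$, so he loses against $a^{m+1}b$.
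\end{example}

In fact both hypotheses of~\cite{LPR} are forced. For $W\subseteq C^\omega$, define $W^\sharp$ over $C\times\{0,1,2\}$, calling the second component the tag. A word is in $W^\sharp$ if all its tags are $0$, or its first nonzero tag is $1$ and it satisfies $W$, or its first nonzero tag is $2$ and it violates $W$. Thus $W^\sharp\in R_2(\langle W\rangle)$.

\begin{theorem}\label{thm:converse}
Let $C$ be finite. All games with condition $W$ are regularly-predictable and have FM hSPE iff all games with condition $W^\sharp$ are FM determined.
\end{theorem}

\begin{proof}
One direction is the theorem of~\cite{LPR}. For the other, take an arena $O$. Let $O_1$ be a copy with tag $1$, and $O_2$ a copy with tag $2$ and the owners exchanged. Give histories over $C$ the tag $0$. Player~1 wins $W^\sharp$ from the copy of $(w,v)$ in $O_i$ iff Player~$i$ wins $(w,v)$ in $(O,W)$, and with the same strategies. The copy $O_1$ shows that $(O,W)$ is FM determined.

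For $c\in C$ and $v\in V$, add a vertex $c$ of Player~2 and a vertex $(c,v)$ of Player~1, both with color $c$ and tag $0$. From $c$ there are edges to all new vertices. From $(c,v)$ there are edges to the two copies of $v$. Player~1 wins from each vertex $c$: either all tags are $0$, or he gets to choose the copy that he wins. Let $\sigma_c$ be an FM winning strategy.

For $w=cw'c'$, Player~2 can spell $w$ and end at $(c',v)$. Then $\sigma_c$ enters $O_i$, where $i$ is the winner of $(w,v)$, and its continuation is an FM strategy with which Player~$i$ wins $(w,v)$. Both $i$ and this continuation depend only on $c$, $c'$, $v$ and the memory state of $\sigma_c$ after $cw'$. An automaton reading $w$ can compute these data. It can also treat separately the finitely many histories of length at most $1$. Lemma~\ref{lem:uniform} now gives solvers for both players.
\end{proof}

\smallskip\noindent\textbf{Memory bounds.} In the next example, Corollary~\ref{cor:memory} gives the upper bound $km^l$. The example also shows that $f(nm^l)$ cannot be replaced there by $f(n)$.

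\begin{proposition}\label{prop:tight}
Let $k,l\ge1$, $m\ge2$ and $s=(m-1)^l$. There is a prefix-independent $W$ that is determined via subgame-perfect strategies of size at most $k$ on all arenas, and via memoryless ones on arenas with fewer than $2s$ vertices. Yet Player~1 needs $ks$ memory states in a game with $k+l+1$ vertices and a condition in $R_l(\langle W\rangle)$ given by automata with $m$ states.
\end{proposition}

\begin{proof}
The colors are $e,a_1,\dots,a_l,b_1,\dots,b_k$. Let $W$ hold if every $b_j$ occurs infinitely often, or if the letters $b_1,\dots,b_k$ together have upper density greater than $\theta=1/(2s)$.

We show by induction on the arena that Player~2 needs no memory, and that Player~1 needs only an index $j$, advanced cyclically on reading $b_j$. Give weight $1$ to the letters $b_j$ and $0$ to the others. Let $T_j$ be the complement of the attractor of Player~1 to the color $b_j$. Suppose that the mean-payoff game on some $T_j$ has vertices of value at most $\theta$. Player~2 wins from them without memory, so we remove his attractor to them and apply induction. Otherwise Player~1 wins everywhere. With index $j$, he plays attractor moves outside $T_j$ and optimal mean-payoff moves inside $T_j$. If the index stops at $j$, the play eventually stays in $T_j$.

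Every word of $W$ has infinitely many letters of weight $1$. On an arena with $n$ vertices, a memoryless strategy that wins this B\"uchi condition sees such a letter every $n$ steps. If $n<2s$, it therefore wins $W$.

For the lower bound, Player~1 owns a vertex of color $e$, joined in both directions to one vertex of each other color. The $i$th automaton has a counter in $\{0,\dots,m-2\}$, initially $0$, and an error state. The letter $a_i$ increments the counter, and is an error if the counter is full. The letters $a_j$ with $j>i$ and all letters $b_j$ reset it, and are errors unless it is full. Other letters have no effect. The condition is $W$ together with the absence of errors.

The counters form an odometer. So errors can be avoided, and when they are, exactly every $s$th choice of Player~1 has weight $1$. The density is then $\theta$, so he wins iff he uses every $b_j$ infinitely often. Under an FM strategy, his choices are ultimately periodic, with a period at most the size of the strategy. This period must be at least $ks$.
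\end{proof}

The iteration in Proposition~\ref{prop:flat} is also unavoidable. For $F(n)=2^n$, the next result gives base solvers of exponential size, and a lower bound that is a tower of height linear in $l$.

\begin{proposition}\label{prop:tower}
Let $F\colon\mathbb N\to\mathbb N$ be non-decreasing with $F(n)>n$, and let $N_0=0$ and $N_{k+1}=F(N_k)$. There is a condition $W$ over countably many colors whose $n$-vertex games are determined and have solvers of size at most $2(n+1)(F(n)+1)$ for both players. Yet for each $l\ge1$, Player~1 needs $N_l-1$ memory states in a game with $3l+1$ vertices and a condition in $R_l(\langle W\rangle)$ given by two-state automata.
\end{proposition}

\begin{proof}
The colors are $a_k$ and $b_k$ for each \emph{level} $k\in\mathbb N$. The function $\gap$ ignores levels. A word $x$ is in $W$ if it has a suffix of a single level $k$ and, writing $x=uy$ with $y$ the longest such suffix,
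\[\gap(x)\le N_k-\epsilon,\qquad\text{where the \emph{flag} $\epsilon$ is $1$ if $\gap(u)\ge N_{k+1}$, and $0$ otherwise.}\]

\textit{Solvers.} Fix an arena $O$ with $n$ vertices. Call a level $k$ \emph{low} if $N_k\le n$. An automaton $\cP$ stores the counter $\min(\gap,F(n))$, the last level, and a flag computed from the counter whenever the level changes. All levels absent from $O$ are stored as one symbol, with flag $0$. So $\cP$ has the announced size. At low levels of $O$ the stored flag is exact, since $N_{k+1}\le F(n)$.

Call a vertex of $O\times\cP$ \emph{bad} if reading its color changes the level, or leaves the counter above $N_k-\epsilon$ at a low level $k$. Let $W^+$ ask for finitely many bad vertices and infinitely many letters $b$. This is a parity condition implied by $W$. Where Player~2 wins $W^+$, he thus wins $W$ with a memoryless strategy on the product. We show the same for Player~1.

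For a vertex $z$ from which he wins $W^+$, let $\val(z)$ be the lexicographically least $(r,t)$ such that he can ensure infinitely many letters $b$, at most $r$ bad vertices, and at most $t$ letters before the first $b$. A memoryless winning strategy shows that such a pair exists. Lowering the counter of $z$ does not increase $\val(z)$, since the same moves in $O$ then give counters and flags that are no larger.

At each $z$, let him play the first move of a strategy achieving $\val(z)$. Along a play, $r$ never increases, and it decreases after a bad vertex. While $r$ is constant, $t$ decreases after each letter $a$. So the play satisfies $W^+$, and hence $W$ if its final level is low. Moreover, once $r$ is constant, $\val$ strictly decreases along each run of letters $a$, while the level and flag are fixed and the counter does not decrease. Such a run cannot repeat a vertex of $O$. So $\gap(x)\le n$, which gives $W$ at the other levels too.

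\textit{Lower bound.} The \emph{prover} of level $k\le l$ is Player~1 if $l-k$ is even, and Player~2 otherwise. For $1\le k\le l$, the prover owns $\alpha_k$ of color $a_k$ and $\gamma_k$ of color $b_k$, both with successors $\alpha_k,\beta_k$. His opponent owns $\beta_k$ of color $a_k$, with successors $\gamma_k,\gamma_{k-1}$. The vertex $\gamma_0$ has color $b_0$ and only a self-loop. If the least level seen is $k$, the prover of level $k$ wins iff the play is in $W$. This condition uses the $l$ languages ``some level below $i$ occurs'', for $1\le i\le l$. The game starts at $\gamma_l$.

We claim that when level $k$ is entered after a history $u$, its prover wins if $\gap(u)<N_{k+1}$, and his opponent wins otherwise. For $k=0$, this is the definition of $W$. For $k\ge1$, by induction, moving from $\beta_k$ to $\gamma_{k-1}$ wins for the opponent iff the gap is below $N_k$. The prover must therefore make all his runs of letters $a$ at least $N_k$ long. If $\gap(u)<N_{k+1}$, he wins by making them exactly that long. Otherwise he loses.

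So Player~1 wins from $\gamma_l$, and his first run of letters $a$ must be finite and at least $N_l$ long. It visits $\alpha_l$ at least $N_l-1$ times, with pairwise distinct memory states.
\end{proof}

\section{Specific results for a fixed base condition}
\label{sec:fixed}

Call $W\subseteq C^\omega$ \emph{robust} if, for every pattern $\Phi$ with $k=1$ over any alphabet $D$, all games with the condition $\Phi[W]$ over $C\times D$ are FM determined. Every $\omega$-regular condition is robust. Recall that $\omega$-regular sets are Boolean combinations of $\mathbf{\Sigma}^0_2$ sets, and that these lie in $\mathbf{\Delta}^0_3$.

\begin{theorem}\label{thm:robust}\hfill
\begin{enumerate}
\item Over a finite set of colors, every robust Boolean combination of $\mathbf{\Sigma}^0_2$ sets is $\omega$-regular.
\item Some robust $W\subseteq\{0,1\}^\omega$ is not $\omega$-regular. It can be chosen in $\mathbf{\Delta}^0_3$, or it can be chosen prefix-independent and in $\mathbf{\Sigma}^0_3$.
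\end{enumerate}
\end{theorem}

\begin{proof}[Proof of the first item]
Write $W$ as a Boolean combination of the sets ``infinitely many prefixes lie in $P_j$'', for some $P_1,\dots,P_d\subseteq C^*$. Let $D$ be the set of subsets of $\{1,\dots,d\}$. Let $L\subseteq D^\omega$ be the same combination of the sets ``infinitely many letters contain $j$''. Consider the condition $W\Leftrightarrow L$.

Player~2 owns vertices $(c,t)\in C\times D$, colored by themselves, and moves to any pair $(c',c'')\in C^2$. Player~1 owns this pair, which has color $(c',\emptyset)$, and moves to any $(c'',t')$. He wins by putting $j$ in $t'$ iff one of the two new prefixes lies in $P_j$. FM winning strategies from the vertices $(c,\emptyset)$ give a finite transducer under which $W$ is the preimage of $L$. So $W$ is $\omega$-regular.
\end{proof}

For the second item, we define $W$ in stages. Each stage settles one game, while leaving $W$ undefined on a set of words large enough to continue.

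Cut a finite or infinite binary word into \emph{blocks} $0^g1$, ignoring trailing zeros. The \emph{index} of a block is $\lfloor g/2\rfloor$, and its \emph{bit} is $g\bmod2$. Let $\partial x$ be the sequence of bits of $x$. Let $B(n)$ be the set of words with infinitely many blocks, all but finitely many of index $n$.

An \emph{oracle game} $G$ is an arena with an initial vertex, in which each vertex emits $0$, $1$ or nothing, together with a table $\lambda\colon2^V\times\{0,1\}\to\{1,2\}$. For a set $Y$ of words, the game $G[Y]$ awards a play to Player $\lambda(I,x\in Y)$. Here $I$ is the set of vertices visited infinitely often, and $x$ is the emitted word.

\begin{lemma}\label{lem:oracle}
For every oracle game $G$, there are $n\ge1$ and a prefix-independent $\omega$-regular $Z\subseteq\{0,1\}^\omega$ disjoint from $B(n)$, such that one strategy wins both $G[Z]$ and $G[Z\cup B(n)]$.
\end{lemma}

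The idea is that a player who can force blocks of index $n$ can force other indices just as well. With these he can write a record of the play into the word, and we choose $Z$ so that the record makes him win.

\begin{proof}
Cut a play into \emph{rounds}, each ending with the move out of a vertex that emits $1$. A finite round emits one block. Its \emph{$n$-outcome} consists of the set of its vertices, the vertex where the next round begins, and whether its block has index $n$. The $n$-outcome of an infinite round is the set of vertices that it visits infinitely often. The \emph{type} of $n$ is the set of triples $(j,v,\Omega)$ such that Player~$j$ can force a round from $v$ to have its $n$-outcome in $\Omega$.

There are finitely many types. Choose distinct positive integers $n$ and $n_{j,F}$, for $j\in\{1,2\}$ and $F\subseteq V$, all of the same type. A word \emph{records} $(j,I)$ if its sequence of indices has an infinite suffix $n_{j,F_1}n_{j,F_2}\cdots$, and $I$ is the set of vertices lying in infinitely many $F_t$. Let $Z$ consist of the words that record some $(j,I)$ with $\lambda(I,1)=j$. This set is $\omega$-regular, prefix-independent and disjoint from $B(n)$. By construction,
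\begin{equation}\label{eq:record}
\text{if $x$ records $(j,I)$ and $j\in\{\lambda(I,0),\lambda(I,1)\}$, then $\lambda(I,x\in Z)=j$.}
\end{equation}

Let Player~$i$ be the winner of $G[Z]$, and let $j=3-i$. Suppose that no strategy of Player~$i$ wins both games. By $\omega$-regular determinacy, Player~$j$ has a strategy $\sigma$ such that he wins each resulting play in at least one of the two games. We derive a contradiction by showing that he wins $G[Z]$.

He maintains a virtual play consistent with $\sigma$, which begins each round at the same vertex as the real play. He uses two modes, and starts in the first.
\begin{itemize}
\item \textit{Copying.} He follows $\sigma$ from the virtual play, and appends the real round to it. If the block has index $n$, he switches to recording.
\item \textit{Recording.} Let $F$ be the vertex set of the previous round. Let $\Omega$ be the set of $n$-outcomes of the rounds that extend the virtual play consistently with $\sigma$. Since $n$ and $n_{j,F}$ have the same type, he can force the $n_{j,F}$-outcome of the real round into $\Omega$. He does so, and extends the virtual play by a round consistent with $\sigma$ that has this $n$-outcome. If the virtual block does not have index $n$, he switches to copying.
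\end{itemize}
Both plays visit the same set $I$ infinitely often. There are three cases.

If some round is infinite, or the mode changes infinitely often, then neither word is in $Z$ and the virtual word is not in $B(n)$. So $\lambda(I,0)=j$, and Player~$j$ wins the real play in $G[Z]$.

If all rounds are finite and he eventually always copies, the two words have a common suffix without blocks of index $n$. He then wins the virtual play in $G[Z]$, and the real one by prefix-independence.

If all rounds are finite and he eventually always records, the real word records $(j,I)$. The virtual play shows that $j\in\{\lambda(I,0),\lambda(I,1)\}$. He wins the real play by~\eqref{eq:record}.
\end{proof}

\begin{proof}[Proof of the second item of Theorem~\ref{thm:robust}]
Up to renaming, there are countably many triples consisting of a pattern with $k=1$, an arena over $\{0,1\}\times D$ and an initial vertex. Enumerate them as $(\Phi^t,O_t,v_t)$ for $t\in\mathbb N$. Starting from $W_0=\emptyset$ and $U_0=\{0,1\}^\omega$, we choose $n_t$ and $Z_t$ in turn, and set
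\[W_{t+1}=W_t\cup\{x\in U_t\mid\partial^tx\in Z_t\},\qquad U_{t+1}=\{x\in U_t\mid\partial^tx\in B(n_t)\}.\]
The iterate $\partial^t$ is computed by a finite transducer that writes at most one letter per step. So $W_t$ and $U_t$ will be $\omega$-regular, as well as prefix-independent and disjoint.

At stage $t$, take the product of $O_t$ with this transducer and with Muller automata for $\Phi^t$, $W_t$ and $U_t$. Each vertex emits what the transducer writes on its color. With the evident table, this is an oracle game $G$ such that $G[Y]$ is the game from $v_t$ with condition
\[\Phi^t\bigl[W_t\cup\{x\in U_t\mid\partial^tx\in Y\}\bigr].\]
Take $n_t$ and $Z_t$ from Lemma~\ref{lem:oracle}. Then one player has a strategy from $v_t$ that wins for both $\Phi^t[W_{t+1}]$ and $\Phi^t[W_{t+1}\cup U_{t+1}]$. Winning both is an $\omega$-regular goal, so he has an FM strategy $\sigma_t$ that does so.

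Let $W=\bigcup_tW_t$, which is prefix-independent and in $\mathbf{\Sigma}^0_3$. We have $W_{t+1}\subseteq W\subseteq W_{t+1}\cup U_{t+1}$, so on each word $W$ agrees with one of these two sets. Hence $\sigma_t$ wins for $\Phi^t[W]$, and $W$ is robust.

Suppose that $W$ were $\omega$-regular. Then some stage $t$ treats the pattern saying that the base condition holds iff the second component is in $W$, on the arena where Player~2 starts at $(0,0)$ and freely chooses between the colors $(0,0)$ and $(1,1)$. Player~1 wins every play for $\Phi^t[W]$, so $\sigma_t$ is his strategy. Thus $W_{t+1}$ and $W_{t+1}\cup U_{t+1}$ agree on all words starting with $0$. But $\partial$ maps the infinite concatenations of blocks of index $n$ onto $\{0,1\}^\omega$, so $U_{t+1}$ contains such a word. This is a contradiction.

For an example in $\mathbf{\Delta}^0_3$, replace $B(n_t)$ in the definition of $U_{t+1}$ by its subset of words all of whose blocks have index $n_t$. The argument is unchanged, except that prefix-independence is lost. Each $U_t$ is now closed. The complement of $W$ is the union of the closed set $\bigcap_tU_t$ and of the complements of the $\omega$-regular sets $W_t\cup U_t$. So it is in $\mathbf{\Sigma}^0_3$ as well.
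\end{proof}

\end{document}
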